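\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{On $5x^2+q^{2n}=y^5$ and a related quartic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $5x^2+q^{2n}=y^5$, with $q$ an odd prime and $x,y$ coprime positive integers.
Laradji, Mignotte and Tzanakis restricted its solutions using primitive divisors, the modular method,
linear forms in logarithms, hypergeometric polynomials and long machine computations.
We give a shorter proof of their theorem by showing that $n=1$ (Theorem 1.1), which also settles their conjecture.
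One explicit determinant shows that every prime factor of $n$ is less than $157$ (Section 4).
The smaller primes are excluded by quadratic reciprocity and by congruences, which are given in full (Section 5).
\end{abstract}

\section{Introduction}
The equation
\begin{equation}\label{main}
5x^2+q^{2n}=y^5,\qquad x,y,n>0,\quad \gcd(x,y)=1,
\end{equation}
in which $q$ is an odd prime, belongs to a family studied by Abu Muriefah \cite{AM}.
Laradji, Mignotte and Tzanakis \cite{LMT} pointed out an error in that work and proved the statement that
appears below as Corollary \ref{cor}. They conjectured that (\ref{main}) is soluble only when $q$ is a value of
\[ F(v)=2000v^4-200v^2+1 .\]
Every solution has $q^n=F(v)$ for some $v$. Cazorla Garc\'ia, Koutsianas and Villagra Torcomian \cite{CKV}
recently proved the conjecture when $3\nmid v$, by combining the theorem of \cite{LMT} with Frey hyperelliptic
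curves. We prove the following result without using either paper.

\begin{theorem}\label{thm}
If $(x,y,n)$ satisfies (\ref{main}), then $n=1$ and, for some integer $v\geq1$,
\begin{equation}\label{shape}
x=10v(80v^4-40v^2+1),\qquad y=20v^2+1,\qquad q^n=F(v).
\end{equation}
\end{theorem}

Since $F(v)\equiv1\pmod{600}$ and $F$ increases for $v\geq1$, this contains Theorem 1.1 of \cite{LMT}:

\begin{corollary}\label{cor}
Equation (\ref{main}) has no solution if $q\not\equiv1\pmod{600}$, and none with $n>1$ if $q\leq3\cdot10^9$.
For each $q$ it has at most one solution. That solution has the form (\ref{shape}), with $n<820$ and
$\gcd(n,2\cdot3\cdot5\cdot7\cdot11\cdot13)=1$.
\end{corollary}

{\em Remark}. We have written out two conditions that the statement in \cite{LMT} leaves implicit.
Coprimality, assumed in its abstract, is needed because $5\cdot108^2+3^6=9^5$.
The condition $n>1$ is needed because of the solution with $q=1801$, $n=1$ recorded there.

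The proof in \cite{LMT} quotes the primitive divisor theorem, a theorem on powers among Fibonacci numbers and a
theorem of Kraus. It solves Thue equations of degree up to $13$ by computer, applies Laurent's bounds for two
logarithms before and after a thirty-hour search, and obtains uniqueness by the hypergeometric method.
(Its 2020 revision weakens the bound $820$ to $1153$ for prime exponents.) None of these steps is needed here.
Apart from basic algebraic number theory, including Hilbert's reciprocity law, we quote only Bernstein's theorem
on polynomial approximation and an observation of Wall on the Fibonacci numbers modulo $p^2$.
A finite calculation does remain, namely the congruences of Section \ref{small}. They were worked out without a
computer, and each is checked by listing a group of at most $118$ residues.

The main difference from \cite{LMT} is that we factorize $F(v)$ over the quartic field $\Q(\cos\frac{\pi}{10})$,
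and not only over $\Q(\sqrt5)$. The identity $F(0)=1^p$ ordinarily prevents congruences from excluding an
exponent $p$: at best they show that an auxiliary prime divides $v$. Proposition \ref{unit} turns that
conclusion into a contradiction.

Several ideas are borrowed. The factorizations over $\Q(\sqrt{\pm5})$ and the fact that $p\nmid j$ in
Lemma \ref{j0} are in \cite{LMT}. Proposition \ref{unit} is a Liouville argument of the kind used for Catalan's
equation \cite{BH}. Section \ref{large} is a small case of Laurent's interpolation determinants (see \cite{LMN}).
The use there of Galois symmetry and of an ellipse is due to Lombardo \cite{Lo}, who solved $a^2-D=b^p$ for
$D=2,3,5$ in this way. Quadratic reciprocity was applied to $(z^p-1)/(z-1)$ and similar quotients by Ko \cite{Ko},
Terjanian \cite{Te}, and Chen and Siksek \cite{CS}. Auxiliary primes $\ell\equiv1\pmod p$ go back to Sophie Germain.

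Theorem \ref{thm} is obtained by putting together Proposition \ref{param}, Corollary \ref{p7} and
Propositions \ref{p157} and \ref{psmall}.

\section{The Diophantine equation $5x^2+q^{2n}=y^5$}
In this section we obtain (\ref{shape}). A descent takes the place of the primitive divisor theorem.

\begin{lemma}\label{descent}
For $D\in\{500,2000\}$, the equation $Z^2-1=Dd^4$ has no integer solution with $d\neq0$.
\end{lemma}
\begin{proof}
Take the least $Z>1$ that occurs for either $D$. The consecutive integers $(Z\pm1)/2$ have product $(D/4)d^4$.
Hence they are, in some order, $e^4$ and $(D/4)f^4$, or else $125e^4$ and $4f^4$, with $e,f>0$.
The second alternative is impossible modulo $16$. So $e^4-(D/4)f^4=\pm1$, and reduction modulo $5$ gives the
plus sign. If $D=500$, reduction modulo $16$ shows that $f$ is even. Thus $e^4-1$ equals $500f^4$ or
$2000(f/2)^4$. As $1<e^2<e^4=(Z+1)/2<Z$, this contradicts the choice of $Z$.
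\end{proof}

\begin{proposition}\label{param}
Every solution of (\ref{main}) has the form (\ref{shape}) with $v\geq1$. Moreover $n$ is odd and
$q\equiv1\pmod{120}$.
\end{proposition}
\begin{proof}
Coprimality gives $q\nmid5xy$, and reduction modulo $8$ shows that $y$ is odd. So $q^n\pm x\sqrt{-5}$ are coprime.
Since $\Z[\sqrt{-5}]$ has class number $2$ and units $\pm1$, we get $q^n+x\sqrt{-5}=(b+a\sqrt{-5})^5$ with
$a,b\in\Z$. That is, $y=b^2+5a^2$ and
\[ q^n=b(b^4-50a^2b^2+125a^4),\qquad x=5a(b^4-10a^2b^2+5a^4).\]
Here $b$ is odd, so $a=2v\neq0$. Suppose $q\mid b$. As $q\nmid5a$, the second factor of $q^n$ is $\pm1$, and it is
$1$ modulo $8$. Then $(b^2-25a^2)^2-1=500a^4$, against Lemma \ref{descent}. Hence $b=\pm1$, and positivity gives
$b=1$, $v\geq1$ and (\ref{shape}).

Put $w=20v^2-1$, so that $q^n+4=5w^2$. Some prime $\equiv3\pmod4$ divides $w$, so $q^n$ is not a square and $n$
is odd. Finally $q^n-1=200v^2(10v^2-1)$ is divisible by $600$, and $(\Z/120\Z)^*$ is a $2$-group.
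\end{proof}

\section{The equation $F(v)=z^p$}
For the rest of the paper we suppose that $n>1$. Let $p$ be any prime factor of $n$ and put $z=q^{n/p}$.
Then $p$ is odd, $z$ is not a square, $z\equiv1\pmod{120}$, and
\begin{equation}\label{zp}
z^p=F(v)=5w^2-4=1+200v^2(10v^2-1),\qquad w=20v^2-1 .
\end{equation}

{\em Factorization over the quadratic field}. The field $K=\Q(\sqrt5)$ has class number $1$ and fundamental unit
$\vep=(1+\sqrt5)/2$. A dash denotes conjugation in $K$. The numbers $w\sqrt5\pm2$ are coprime, so
\begin{equation}\label{j}
2+w\sqrt5=\vep^j\pi^p,\qquad |\pi\pi'|=z,
\end{equation}
where $\pi$ is an integer of $K$ and $j$ matters only modulo $p$. Put $\alpha=\vep^2$ and $\gamma=|\pi'/\pi|$.
Then $\alpha'=\alpha^{-1}$, $\gamma'=\gamma^{-1}$, and $z\gamma^{\pm1}$ are algebraic integers.
Define $\lambda>0$ by $e^{\lambda}=(w\sqrt5+2)/(w\sqrt5-2)$. Then
\begin{equation}\label{lambda}
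\gamma^p=\alpha^je^{-\lambda},\qquad \lambda^2<e^{\lambda}+e^{-\lambda}-2=16z^{-p}.
\end{equation}

\begin{lemma}\label{j0}
We have $p\nmid j$ and $p\neq3$.
\end{lemma}
\begin{proof}
If $p\mid j$, take $j=0$. By (\ref{lambda}), $\gamma+\gamma'-2$ is then a positive integer multiple of $1/z$ that
is less than $16z^{-p}$, which is absurd. If $p=3$, reduce (\ref{j}) modulo $2$. The left side is $1$ and $\vep$
generates $\F_4^*$, so $3\mid j$.
\end{proof}

{\em Factorization over the quartic field}. Let $\xi=\sqrt{2+\vep}$, so that $\xi^2=\vep\sqrt5$.
The field $L=\Q(\xi)$ is the real subfield of the $20$th cyclotomic field. It has ring of integers $\Z[\xi]$ and
class number $1$ \cite{Was}. Its Galois group is generated by $\sigma:\xi\mapsto\xi/\vep$, and $\sigma^2$ sends
$\xi$ to $-\xi$. We have
\begin{equation}\label{X}
1-4v^2\xi^6=-\vep^3(2+w\sqrt5)=-\vep^{j+3}\pi^p .
\end{equation}
So the four conjugates of $2v\xi^3+1$ have product $z^p$. They are pairwise coprime, because their differences
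divide a power of $10v$. Hence $2v\xi^3+1$ is a unit times $\varpi^p$, where $\varpi$ is an integer of norm $\pm z$.

Let $G$ be the group of totally positive $A\in L$ with $A^{1+\sigma^2}=1$. It is a module over the Gaussian
integers $\Z[i]$, with $i$ acting as $\sigma$. The units in $G$ form a submodule $U$. This is torsion-free of
rank $2$ over $\Z$, hence isomorphic to $\Z[i]$. Put
\[ t=\frac{2v\xi^3+1}{2v\xi^3-1},\qquad u=\frac{\xi+1}{\xi-1}=\Bigl(\frac{\xi+1}{\vep}\Bigr)^2 .\]
All conjugates of $\xi$ exceed $1$ in absolute value and $\xi^2-1=\vep^2$, so $t\in G$ and $u\in U$.
We have $t=\eta_1\delta_1^p$, where $\delta_1=\varpi^{1-\sigma^2}$ and $\eta_1$ is a unit with
$\eta_1^{1+\sigma^2}=1$. As $p$ is odd, $\delta=\eta_1\delta_1$ is totally positive. Therefore
\begin{equation}\label{t}
t=\eta\delta^p,\qquad \eta\in U,\quad \delta\in G .
\end{equation}
For a homomorphism $\chi$ from a submodule of $G$ to the additive group of $\mathbb R$ or $\F_p$, put
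$Q_\chi(A)=\chi(A)^2+\chi(A^\sigma)^2$. Then
\begin{equation}\label{Q}
Q_\chi(A^\mu)=|\mu|^2Q_\chi(A)\qquad(\mu\in\Z[i]).
\end{equation}

\begin{proposition}\label{unit}
The unit $u$ is a $p$th power modulo $v\sqrt5$ in $\Z[\xi]$.
\end{proposition}
\begin{proof}
The elements of $U$ that are $p$th powers modulo $v\sqrt5$ form a submodule containing $U^p$. It contains $\eta$,
because $t\equiv-1\pmod{v\sqrt5}$. Suppose that it is not all of $U$. Then it lies in $U^\nu$ for some Gaussian
prime $\nu$ dividing $p$. By (\ref{t}), $t=\tau^\nu$, where $\tau\in G$ is a unit times $\delta^{p/\nu}$.
Clearly $\tau\neq1$.

Write $p/\nu=c+di$. Then $|c|+|d|\leq\sqrt{2p}<p-1$, as $p\geq5$. Multiplying $\tau$ by $|c|+|d|$ suitable
conjugates of $\varpi$ makes it integral. Hence $|\Nm(\tau-1)|\geq z^{2-p}$.

On the other hand, $0<\log t<0.15/v$ and $0<\log t^\sigma<0.64/v$. Since $|\nu|^2\geq5$, formula (\ref{Q}) with
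$\chi=\log$ shows that every conjugate of $\tau$ has logarithm less than $0.3/v$ in absolute value. Thus
\[ |\Nm(\tau-1)|<(2v)^{-4}<125z^{-p}.\]
The two bounds give $z^2<125$, which is false.
\end{proof}

\begin{corollary}\label{p7}
We have $p\geq7$ and $q\equiv1\pmod{600}$. In particular $z\geq601$.
\end{corollary}
\begin{proof}
Modulo $\sqrt5$ we have $\xi^2\equiv0$. So every fifth power is congruent to a rational integer, whereas
$u\equiv-1-2\xi$ is not. Hence $p\neq5$. It follows that $n$ is prime to $160$, the order of $(\Z/600\Z)^*$, and
we know that $q^n\equiv1\pmod{600}$.
\end{proof}

\section{The equation $F(v)=z^p$ when $p$ is large}\label{large}
This section is devoted to the following bound.

\begin{proposition}\label{p157}
We have $p<157$.
\end{proposition}

We use Bernstein's theorem \cite[Theorem 8.2]{Tr} in this form. Let $\rho>1$ and $h>0$, and let $f$ be an entire
function with $|f|\leq1$ inside the ellipse with foci $\pm h$ and semi-major axis $h(\rho+\rho^{-1})/2$.
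Then for each $i\geq0$ some polynomial of degree $<i$ differs from $f$ on $[-h,h]$ by at most
$2\rho^{1-i}/(\rho-1)$. (For $i=0$ take the zero polynomial.)

\begin{proof}
Suppose $p\geq157$, and take $0<j<p$ in (\ref{j}). Put
\[ S=\lceil\sqrt p\,\rceil,\quad T=\Bigl\lfloor\frac{p\log z}{4\log p+8}\Bigr\rfloor,\quad
N=4T,\quad h=\frac TS+\frac12,\quad \rho=5S .\]
Then $13\leq S<1.08\sqrt p$. As $z\geq601$, we have $T>2.84\sqrt p-1$, so $T\geq35$ and $T>2.55S$.
Also $4\log\rho-2.9\log\alpha<2\log p+4$. These inequalities give
\begin{equation}\label{par}
h<0.1T,\qquad h(\rho+\rho^{-1})/2<3T,\qquad \alpha^{-2.9T}z^{-p/2}\leq\rho^{-N}.
\end{equation}

{\em Step 1: A non-zero determinant}.
Let $M$ be the set of integers $m=rp+sj$ with $r,s\in\Z$ and $|s|\leq S$. Since $2S<p$, such an $m$ determines
$r$ and $s$. Using (\ref{lambda}), put
\[ \omega_m=\alpha^r\gamma^s=\alpha^{m/p}e^{-s\lambda/p}.\]
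The $m\in M$ with $s<S$ fill $2S$ residue classes modulo $p$. So some interval of length $2Tp/S$ contains a set
$M_0$ of $N$ of them. Prolong this interval by $p$ to the right, and call the result $I=[m_0-hp,m_0+hp]$.
For $m\in M_0$ the integers $m,m+j,m+p$ lie in $M\cap I$, and $\omega_{m+j}=\gamma\omega_m$,
$\omega_{m+p}=\alpha\omega_m$.

Consider the matrix with entries $\binom mk\omega_m^l$. Its columns are indexed by $m\in M\cap I$, and its $N$
rows by the pairs $(l,k)$ with
\[ l=0,\ \ 0\leq k<2T\qquad\mbox{or}\qquad l=\pm1,\ \ 0\leq k<T .\]
We claim that the rows are independent. A relation among them reads $\sum_lP_l(m)\omega_m^l=0$ on $M\cap I$.
Here we keep only the non-zero polynomials $P_l$. There are $d\leq3$ of them, and their degrees add up to less
than $N$. Let $(a,\theta)$ run through the first $d$ of the pairs $(0,1),(j,\gamma),(p,\alpha)$.
The polynomial $\det\bigl(\theta^lP_l(X+a)\bigr)$ has degree less than $N$ and vanishes on $M_0$, so it is zero.
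But its coefficient of degree $\sum\deg P_l$ is a non-zero multiple of $\det(\theta^l)$, and this is non-zero
because $1,\gamma,\alpha$ are distinct positive numbers ($\gamma$ is not a unit). The claim follows.
Let $\Delta$ be a non-zero $N\times N$ minor.

{\em Step 2: The lower bound}.
Only $2T$ rows have $l\neq0$, so $z^{2ST}\Delta$ is an integer of $K$. Conjugation sends $\omega_m$ to
$\omega_m^{-1}$ and so permutes the rows. Hence $\Delta'=\pm\Delta$, and taking the norm gives
$|\Delta|\geq z^{-2ST}$.

{\em Step 3: The upper bound}.
By row operations we may replace $\binom mk$ by $(m-m_0)^k/k!$. Now divide the row $(l,k)$ by
$\alpha^{lm_0/p+3T|l|}(3Tp)^k/k!$. The resulting matrix $B$ has entries
\[ f_{l,k}\Bigl(\frac{m-m_0}{p}\Bigr)e^{-ls\lambda/p},\qquad\mbox{where}\quad
f_{l,k}(X)=\Bigl(\frac X{3T}\Bigr)^k\alpha^{lX-3T|l|}.\]
By (\ref{lambda}), $|e^{-ls\lambda/p}-1|\leq2S\lambda/p<z^{-p/2}$. For $l\neq0$ we have
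$|f_{l,k}|\leq\alpha^{-2.9T}$ on $[-h,h]$. So, by (\ref{par}), deleting the factor $e^{-ls\lambda/p}$ changes
each entry by at most $\rho^{-N}$.

Next, $|f_{l,k}|\leq1$ on the disc $|X|\leq3T$, which contains Bernstein's ellipse. Let $0\leq i<N$, and replace
each $f_{l,k}$ by its approximating polynomial of degree $<i$. We obtain a matrix of rank at most $i$ whose
entries are within $3\rho^{-i}$ of those of $B$. Therefore the $(i+1)$th largest singular value of $B$ is at most
$3N\rho^{-i}$, and
\[ |\det B|\leq(3N)^N\rho^{-N(N-1)/2}.\]
For $Y>0$ we have $\prod_{k<R}Y^k/k!\leq(e^{3/2}Y/R)^{R(R-1)/2}$, by induction from $R!\geq((R+1)/e)^R$.
Restoring the row factors, we find
\[ |\Delta|\leq(12T)^{4T}\rho^{-2T(4T-1)}\bigl(\tfrac32e^{3/2}p\bigr)^{T(2T-1)}
\bigl(3e^{3/2}p\bigr)^{T(T-1)}\alpha^{6T^2}.\]

{\em Step 4: Comparison}.
Take logarithms in the two bounds and divide by $T$. Using $\rho\geq5\sqrt p$ and
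$8\log5-\log\frac{27}4-\frac92-6\log\alpha=0.691\ldots$, we obtain
\[ (T+1)(\log p+0.69)\leq2S\log z+4\log(12T).\]
The left side exceeds $\dfrac{\log p+0.69}{4\log p+8}\,p\log z>0.2\,p\log z$.
On the right, $2S<0.173p$ and $4\log(12T)<0.7T<0.025\,p\log z$. This is a contradiction.
\end{proof}

\section{The equation $F(v)=z^p$ when $p$ is small}\label{small}
The next result completes the proof of Theorem \ref{thm}.

\begin{proposition}\label{psmall}
The case $7\leq p<157$ is impossible.
\end{proposition}

We first determine $j$ for all but five of these primes.

\begin{lemma}\label{rec}
If $7\leq p<157$ and $p\notin\{13,37,41,53,89\}$, then $j\equiv-3\pmod p$.
\end{lemma}
\begin{proof}
Suppose first that $p\mid v$. By (\ref{X}), $\vep^{j+3}$ is a $p$th power modulo $p^2$, so its order modulo $p^2$
is prime to $p$. The order of $\vep$ modulo $m$ is the period of the Fibonacci sequence modulo $m$.
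Wall \cite{Wall} checked that for primes $p<10^4$ the period modulo $p^2$ is $p$ times the period modulo $p$
(see also \cite{EJ}). Hence $p\mid j+3$.

Now suppose that $p\nmid v$. We show that $10$ and $-10$ are both squares modulo $p$. This means
$p\equiv1,9,13,37\pmod{40}$, which leaves only the five excluded primes. In the field $\Q(s)$, $s=\sqrt z$, put
\[ \Psi=\frac{s^p-1}{s-1},\qquad \beta=s^p+100v^2-1 .\]
The integer $\Psi$ is totally positive, and $\Nm\Psi=(z^p-1)/(z-1)\equiv p\pmod{40}$. With a bar for conjugation,
(\ref{zp}) gives
\begin{gather}
(s-1)\Psi(s^p+1)=200v^2(10v^2-1),\label{Psi}\\
\beta\bar\beta=8000v^4,\qquad \beta+\bar\beta=200v^2-2.\label{beta}
\end{gather}
Let $(c,c_0)$ be $(10,10)$ or $(\beta,-10)$. We compute the quadratic Hilbert symbols $(c,\Psi)_\fp$.
They are trivial at the real places.

(i) Let $\fp\nmid10v$. Then $c$ is a unit at $\fp$, so we need only consider $\fp\mid\Psi$. In that case
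$s^p\equiv1$ and $10v^2\equiv1\pmod\fp$. Hence $c\equiv(10v)^2$, and the symbol is $1$.

(ii) Let $\fp\mid v$ and $\fp\nmid10$. As $\fp\nmid2p$, it divides only one of the three factors on the left of
(\ref{Psi}). So $\Psi$ has even valuation at $\fp$. By (\ref{beta}) the same holds for $c$, and the symbol is $1$.

(iii) Let $k$ be $2$ or $5$. This prime splits. Embed $\Q(s)$ in $\Q_k$ so that $s\equiv-1$ modulo $4$ or $5$,
respectively. By bilinearity, the two places above $k$ contribute
\[ (c,\Psi)_k\,(\bar c,\bar\Psi)_k=(\Nm c,\Psi)_k\,(\bar c,\Nm\Psi)_k .\]
Here $\Nm c$ is $1$ or $5$ times a square and $\Psi\equiv1\pmod k$, so the first factor is $1$. The second is
$(\bar c,p)_k$, and we claim that it equals $(c_0,p)_k$. Only $c=\beta$ needs proof. We have
$\bar\beta=-10(20v^2)^2/\beta_0$ with $\beta_0=-\beta/2$. For $k=5$, $\beta_0\equiv1\pmod5$. For $k=2$, $\beta_0$
is a unit, so $8\mid\bar\beta$, and (\ref{beta}) gives $\beta_0\equiv1\pmod4$. In both cases $(\beta_0,p)_k=1$,
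as required.

Hilbert reciprocity in $\Q(s)$, and then in $\Q$, now gives
$1=(c_0,p)_2(c_0,p)_5=\bigl(\frac{c_0}p\bigr)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{psmall}]
We use auxiliary primes $\ell\equiv1\pmod p$ that split in $K$. None of those below is $1$ modulo $600$, so
$\ell\neq q$. Let $H$ be the group of $p$th powers in $\F_\ell^*$. Reading $\sqrt5$ as a residue $r$ modulo
$\ell$, we get from (\ref{zp}) and (\ref{j})
\begin{equation}\label{sieve}
5w^2-4\in H,\qquad 2+wr\in\vep^jH,\qquad 2-wr\in\vep^{-j}H,\qquad w=20v^2-1 .
\end{equation}
In Steps 1 and 3 we take $\ell\equiv\pm1\pmod{20}$. Then $\ell$ splits completely in $L$, and $\xi$ too can be
read as a residue.

{\em Step 1: The case $j\equiv-3$, $p\neq7,31$}.
By (\ref{X}), the residues $h_1$ and $h_2$ of $1-4v^2\xi^6$ and of its conjugate satisfy
\begin{equation}\label{hh}
h_1-1=(9+4r)(h_2-1),\qquad h_1,h_2\in H ,
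\end{equation}
because $\vep^6=9+4\sqrt5$. Table 1 gives $\ell$, $r$ and a residue $g$ such that $H=\{\pm g^i\}$.
Its last column lists all $h_1\neq1$ that occur in (\ref{hh}). For each of these, $1-h_1$ is a quadratic
non-residue. But $1-h_1=(2v\xi^3)^2$. So $h_1=1$, that is, $\ell\mid v$.

By Proposition \ref{unit}, $u\in H$. Hence its square root $(\xi+1)/\vep$ is an element $h\in H$ with
$h-h^{-1}=r-1$. Running through $H$, one finds in every line of the table that there is no such element.

\begin{table}[ht]
\centering\small
\begin{tabular}{rrrrc|rrrrc}
$p$&$\ell$&$r$&$g$&$h_1$&$p$&$\ell$&$r$&$g$&$h_1$\\ \hline
11&199&76&19&$92,\,141$&79&7901&3906&130&--\\
13&79&20&23&--&83&499&50&139&--\\
17&239&31&10&--&89&179&30&1&--\\
19&419&41&13&$-71$&97&3299&381&26&$26$\\
23&139&12&42&--&101&7879&2167&218&--\\
29&59&8&1&--&103&619&134&252&--\\
37&1481&77&111&$-300$&107&1499&417&185&--\\
41&739&237&15&--&109&2399&427&63&--\\
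43&1979&89&152&--&113&2939&566&69&--\\
47&941&455&23&--&127&5081&2061&23&--\\
53&3181&1098&234&$-896$&131&2621&1069&115&--\\
59&1181&114&3&--&137&2741&583&65&$-656$\\
61&2441&759&35&$-672$&139&5839&823&359&--\\
67&6299&2218&10&$1896$&149&8941&3787&968&--\\
71&1279&80&184&--&151&2719&1273&59&--\\
73&439&139&171&--&&&&&
\end{tabular}
\caption{The primes used in Step 1.}
\end{table}

{\em Step 2: The primes $37$ and $89$}.
For $p=37$ take $\ell=149$, $r=68$. Then $H=\{\pm1,\pm44\}$, and (\ref{sieve}) forces $w\equiv-1$ and $j\equiv-3$.
For $p=89$ take $\ell=179$, $r=30$. Then $H=\{\pm1\}$, and (\ref{sieve}) leaves $w\equiv-1$, $j\equiv-3$ and
$w\equiv65$, $j\equiv-25$. If $j\equiv-25$, then (\ref{sieve}) with $\ell=1069$, $r=551$ gives
$4\in226H+298H$, where now $H=\pm\{1,34,86,87,249,283\}$. This is false. So Step 1 applies to both primes.

{\em Step 3: The primes $7,13,31,41,53$}.
Here we compare two primes $\ell$. Let $\chi:\F_\ell^*\to\F_p$ be the homomorphism with $\chi(\vep)=1$; it exists
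because $\vep\notin H$ for the primes used. Write $\eta=u_0^{\mu_1}$ and $u=u_0^{\mu_2}$, where $u_0$ generates
the module $U$. By (\ref{t}) and (\ref{Q}),
\[ Q_\chi(t)=|\mu_1|^2Q_\chi(u_0),\qquad Q_\chi(u)=|\mu_2|^2Q_\chi(u_0).\]
Therefore the ratio
\[ \kappa=Q_\chi(t)/Q_\chi(u)\in\F_p\cup\{\infty\}\]
is independent of $\ell$, as long as it is not $0/0$. So is $j=\chi(2+w\sqrt5)$.
Both can be computed from $v$ modulo $\ell$.

For each $\ell$ in Table 2, one of $\chi(u),\chi(u^\sigma)$ is non-zero. So $\ell\nmid v$, by
Proposition \ref{unit}. For $p=7$ and $31$ we know that $j=-3$, by Lemma \ref{rec}. For the other three primes,
(\ref{sieve}) with $\ell\nmid v$ and $j\neq0$ leaves the following values.
\begin{quote}
$p=13$: the prime $79$ leaves $j=3$.\\
$p=41$: the prime $739$ leaves $\pm11,\pm19,-20$, of which $821$ leaves $-11,-19$.\\
$p=53$: the prime $1061$ leaves $\pm3,\pm8,12$, of which $3181$ leaves $3,8$.
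\end{quote}
For these $j$, Table 2 lists all non-zero residues $\pm v$ that satisfy (\ref{sieve}). For example, in its first
line $\vep\equiv16$, $2v\xi^3\equiv44$ and $t\equiv45/43\in\vep H$, so that $\chi(t)=1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{rrrc|rrcr}
$p$&$\ell$&$\xi$&$\chi(u),\chi(u^\sigma)$&$j$&$\pm v$&$\chi(t),\chi(t^\sigma)$&$\kappa$\\ \hline
7&239&58&$0,1$&$-3$&60&$1,3$&3\\
&281&130&$2,3$&$-3$&40&$2,2$&6\\
&&&&$-3$&61&$3,0$&5\\ \hline
13&79&17&$5,4$&3&18&$2,2$&4\\
&521&86&$1,5$&3&165&$3,6$&$\infty$\\
&&&&3&185&$5,2$&$\infty$\\
&&&&3&214&$5,4$&$\infty$\\ \hline
31&1861&571&$12,15$&$-3$&832&$8,3$&17\\
&3659&1622&$0,13$&$-3$&845&$13,2$&19\\ \hline
41&739&11&$5,13$&$-11$&252&$6,19$&31\\
&&&&$-19$&309&$15,10$&4\\
&821&241&$10,15$&$-11$&395&$19,20$&6\\
&&&&$-19$&150&$11,18$&2\\ \hline
53&1061&393&$7,19$&3&77&$8,4$&17\\
&&&&8&123&$19,3$&19\\
&3181&864&$25,18$&3&1036&$24,23$&44\\
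&&&&8&857&$8,2$&50\\
&&&&8&896&$23,2$&10\\
&&&&8&1266&$17,2$&5
\end{tabular}
\caption{The primes used in Step 3. Values of $\chi$ are given up to sign.}
\end{table}

In no case do the two primes $\ell$ attached to $p$ have a value of $\kappa$ in common.
This contradiction proves the proposition, and with it Theorem \ref{thm}.
\end{proof}

\end{document}
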